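\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\Lam}{\boldsymbol{\Lambda}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{Exit identities for Markov additive processes\\
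under general killing and signed weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the two-sided exit problem for a spectrally negative Markov additive
process weighted by a multiplicative functional that is built from signed Radon
measures and from weights attached to the jumps. The exit matrices and
resolvents are expressed through scale matrices solving a Volterra equation.
The range of validity is exact: the identities hold until the first zero of the
determinant of the scale matrix, and from that level on the upward exit matrix
has an infinite entry. For killing there is no such zero, and the class cannot
be enlarged: a Markovian killing has invertible exit matrices if and only if it
is of our form. This covers every finite increasing additive functional. We also
solve the one-sided upward problem for such killing with no condition at
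$-\infty$, and find the critical exponential moment of the exit time in the
Omega model.
\end{abstract}

\section{Introduction}

Markov additive processes (MAPs) are standard models for reserves, buffer
contents and log-prices in a changing environment. When there are no positive
jumps, their exit problems are solved by the scale matrices of Kyprianou and
Palmowski \cite{KP} and Ivanovs and Palmowski \cite{IP}. Czarna, Kaszubowski, Li
and Palmowski \cite{CKLP} showed that this structure survives killing at a
bounded nonnegative rate $\omega$ that depends on the level and the environment.
The upward exit matrix is then $\WW(x)\WW(c)^{-1}$, where $\WW$ solves a
Volterra equation. The present paper determines how far this theorem extends.

More is known for a L\'evy process, that is, for a single state. Li and
Palmowski \cite{LP} introduced the Volterra equation for locally bounded rates,
and Li and Zhou \cite{LZ} treated finite sums of local times. For locally
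bounded rates, Vidmar \cite{V} solved the one-sided upward problem with no
condition at $-\infty$. The closest work is that of Noba and P\'erez \cite{NP}.
They allow any positive co-natural additive functional of a L\'evy process, and
show that such a functional is a mixture of local times with respect to a
positive Radon measure. Their class contains neither killing at jump times nor
weights larger than one. In another direction, Noba \cite{N} constructs scale
operators for certain MAPs with a Feller modulator and a constant discount rate.

Let us specify the process. Let $J$ be an irreducible Markov chain on
$E=\{1,\dots,N\}$ with rate matrix $\mathbf Q=(q_{ij})$. While $J=i$, the level
$X$ moves as a L\'evy process $X^i$ without positive jumps, and a transition
$i\to j$ adds an independent jump $U_{ij}\le0$. As in \cite{IP}, $X$ is not
monotone and no $X^i$ is non-increasing; the second assumption is relaxed in
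Section \ref{sec:down}. We use the canonical realization of $(X,J)$, with shifts
$\theta_t$ and the augmented natural filtration.

There are three main contributions.
\begin{enumerate}
\item The exit identities hold for signed Radon measures in place of $\omega$,
together with weights on the jumps of $(X,J)$. They hold exactly up to the first
zero of $\det\WW$ (Theorem \ref{thm:exit}). The jump weights and the signed case
go beyond \cite{NP} already for $N=1$.
\item For killing, our hypotheses are necessary as well as sufficient
(Theorem \ref{thm:char}). In particular, the boundedness of $\omega$ in
\cite{CKLP} can be replaced by local integrability, and by nothing weaker.
\item The one-sided upward identity holds for all these killings
(Corollary \ref{cor:one}). Both \cite{CKLP} and \cite{NP} assume a constant rate
on a left half-line.
\end{enumerate}
For signed weights we treat only bounded intervals, and we assume local
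integrability of the jump weights.

The proofs in \cite{CKLP,LP} thin a Poisson process, and those in \cite{NP}
approximate by random atomic measures. We use the backward Feynman--Kac equation
instead, which gives the invertibility of $\WW$ at the same time. The exact
range comes from analytic continuation in a coupling constant. Continuation of
scale functions in a constant killing rate is due to Bertoin \cite{B97}; see
also Noba and Yamato \cite{NY}. The zero of $\det\WW$ plays the role of a
conjugate point in Sturm--Liouville theory; see \cite{CZ} for the related gauge
theory of Brownian motion.

Section \ref{sec:prel} recalls the scale matrices and defines the weights.
Section \ref{sec:main} states the main results. Section \ref{sec:omega} applies
them to the Omega model, and Section \ref{sec:ex} gives examples. The proofs of
the lemmas and of the main results are in Appendices \ref{app:lem} and
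\ref{app:main}.

\section{Preliminaries}\label{sec:prel}

We write $\Prob_{x,i}$ for the law of the process started at $(x,i)$, and
$\E_x[Y,J_T]$ for the matrix with entries $\E_{x,i}[Y;J_T=j]$. If $f$ is a
matrix function, $f(X_t,J_t)$ denotes the $J_t$-th row of $f(X_t)$. For a random
row $Y$, the matrix $\E_xY$ has $i$-th row $\E_{x,i}Y$. Put
\[
\tau_c^+=\inf\{t\ge0:X_t\ge c\},\qquad \tau_d^-=\inf\{t\ge0:X_t<d\},\qquad
\tau=\tau_c^+\wedge\tau_d^-.
\]
Replacing $\ge c$ by $>c$ changes $\tau_c^+$ only on a null set. Let $n_{ii}$ be
the L\'evy measure of $X^i$, and let $n_{ij}(du)=q_{ij}\Prob(U_{ij}\in du)$ for
$i\ne j$. Sums and products over $s$ run over the discontinuity times of
$(X,J)$.

Define $\mathbf F$ and $\Lam$ by $\E_0[e^{\alpha X_t},J_t]=e^{\mathbf F(\alpha)t}$
and $\Prob_0[\tau_a^+<\infty,J_{\tau_a^+}]=e^{\Lam a}$. The scale matrix $\W$
vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, is invertible on
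$(0,\infty)$, and has Laplace transform $\mathbf F(\alpha)^{-1}$. For
$\alpha\ge0$ and $x\in\R$ put
\[
\mathbf Z_\alpha(x)=e^{\alpha x}\Big(\I-\int_0^xe^{-\alpha y}\W(y)\,dy\;
\mathbf F(\alpha)\Big).
\]
By \cite[Theorem 1 and Corollary 3]{IP}, for $d<c$ and $x\le c$,
\begin{align}
\Prob_x[\tau_c^+<\tau_d^-,J_{\tau}]&=\W(x-d)\W(c-d)^{-1},\label{eq:up0}\\
\E_x[e^{\alpha(X_\tau-d)};\tau_d^-<\tau_c^+,J_\tau]
&=\mathbf Z_\alpha(x-d)-\W(x-d)\W(c-d)^{-1}\mathbf Z_\alpha(c-d).\label{eq:down0}
\end{align}
Moreover $\D:=\W(0)=\operatorname{diag}(D_i)$, where $D_i$ is the reciprocal of
the drift if $X^i$ has bounded variation, and $D_i=0$ otherwise.

Let $L^{y,j}_t$ be a jointly measurable version of the occupation density of
$(X,J)$ at $(y,j)$; see \cite[Section 4]{IP}. It is additive and increases only
when $(X,J)=(y,j)$. It is continuous in $t$ if $D_j=0$. If $D_j>0$ we take the
right-continuous version
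\[
L_t^{y,j}=D_j\,\#\{s\in(0,t]:X_s=y,\ J_s=j\}.
\]
Let $\LL(a)$ be the matrix of expected local times at $0$ during $[0,\tau_a^+]$
for the process started at $0$, with the visit at time $0$ counted. By
\cite[Theorem 1]{IP},
\begin{equation}\label{eq:WL}
\W(a)=e^{-\Lam a}\LL(a),\qquad a\ge0 .
\end{equation}
The same holds with discounting at rate $1$, for which we write $\W^{(1)}$,
$\Lam^1$ and $\LL^1(a)$. The matrix $\LL^1=\LL^1(\infty)$ has finite positive
entries.

Ivanovs \cite[Theorem 1]{I} identified the potential density of $(X,J)$ killed
at $\tau$. Since our measures may be singular, we need his formula at every
level.

\begin{lemma}\label{lem:green}
\textup{(i)} For fixed $y$, almost surely no jump of $(X,J)$ ends at level $y$.

\textup{(ii)} Let $d<c$ and $x\in[d,c]$. The matrix $(\E_{x,i}L_\tau^{y,j})_{i,j}$
vanishes for $y\notin(d,c]$. For every $y\in(d,c]$ it equals
\[
\uu(x,y):=\W(x-d)\W(c-d)^{-1}\W(c-y)-\W(x-y).
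\]
\end{lemma}

\begin{definition}
Let $\mu=\operatorname{diag}(\mu_1,\dots,\mu_N)$, where each $\mu_i$ is a
difference of two Radon measures on $\R$. Let
$\phi_{ij}:\R\times(-\infty,0]\to[0,\infty)$ be Borel. The pair $(\mu,\phi)$ is
\emph{admissible} if
\begin{equation}\label{eq:adm}
y\mapsto\sum_{i,j}\int|1-\phi_{ij}(y,u)|\,n_{ij}(du)\quad\text{is locally integrable.}
\end{equation}
Its weight is
\begin{equation}\label{eq:M}
M_t=\exp\Big(-\sum_j\int_\R L_t^{y,j}\mu_j(dy)\Big)\prod_{s\le t}\phi_s,
\qquad \phi_s:=\phi_{J_{s-}J_s}(X_{s-},\Delta X_s).
\end{equation}
\end{definition}

By Lemma \ref{lem:green} and the compensation formula, the integrals in
\eqref{eq:M} and $\sum_{s\le t}|1-\phi_s|$ converge absolutely almost surely.
The setting of \cite{CKLP} is $\phi\equiv1$ and $\mu_i(dy)=\omega_i(y)dy$ with
$\omega_i\ge0$ bounded. That of \cite{NP} is $N=1$, $\phi\equiv1$ and $\mu\ge0$.
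We study the matrices
\[
\A_d(x,c)=\E_x[M_\tau;\tau_c^+<\tau_d^-,J_\tau],\qquad
\mathbf B_{d,\alpha}(x,c)=\E_x[M_\tau e^{\alpha(X_\tau-d)};\tau_d^-<\tau_c^+,J_\tau],
\]
whose entries lie in $[0,\infty]$. Since $X$ has no positive jumps,
\begin{equation}\label{eq:mult}
\A_d(x,c)=\A_d(x,y)\A_d(y,c),\qquad d\le x\le y\le c .
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Scale matrices}

Let $\tilde\mu$ be obtained from $\mu$ as follows: whenever $D_i>0$, replace
each atom of $\mu_i$ of mass $m$ by one of mass $(1-e^{-D_im})/D_i$. For $N=1$
and $\mu\ge0$ this correction appears in \cite{NP}. Define
\[
\K f(dy)=\tilde\mu(dy)f(y)+\Big(\int_{(-\infty,0]}\mathbf k(y,du)f(y+u)\Big)dy,
\qquad k_{ij}(y,du)=(1-\phi_{ij}(y,u))\,n_{ij}(du).
\]

\begin{lemma}\label{lem:volt}
Let $(\mu,\phi)$ be admissible and $d<c$. Let $g$ be a bounded Borel matrix
function on $(-\infty,c]$ that is continuous on $[d,c]$. Then the equation
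\begin{equation}\label{eq:volt}
f(x)=g(x)+\int_{(d,x]}\W(x-y)\,\K f(dy),\qquad x\le c,
\end{equation}
has exactly one bounded Borel solution. It is c\`adl\`ag on $[d,c]$, and
\begin{equation}\label{eq:jump}
f(x)=e^{\D\mu\{x\}}f(x-),\qquad d<x\le c .
\end{equation}
\end{lemma}

The scale matrices of $(\mu,\phi)$ are the solutions, for $x\in\R$, of
\begin{align}
\WW(x,d)&=\W(x-d)+\int_{(d,x]}\W(x-y)\,\K[\WW(\cdot,d)](dy),\label{eq:W}\\
\ZZ_\alpha(x,d)&=\mathbf Z_\alpha(x-d)+\int_{(d,x]}\W(x-y)\,
\K[\ZZ_\alpha(\cdot,d)](dy).\label{eq:Z}
\end{align}
The \emph{critical level} is
\[
c^*(d)=\inf\{c>d:\det\WW(c,d)=0\},\qquad\inf\emptyset=\infty .
\]

\subsection{Exit problems and resolvents}

\begin{theorem}[Two-sided exit problem]\label{thm:exit}
Let $(\mu,\phi)$ be admissible and $d\in\R$. Then $c^*(d)>d$, and the following
hold.
\begin{itemize}
\item[(i)] For $d<c<c^*(d)$, $x\in[d,c]$ and $\alpha\ge0$,
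\begin{align*}
\A_d(x,c)&=\WW(x,d)\WW(c,d)^{-1},\\
\mathbf B_{d,\alpha}(x,c)&=\ZZ_\alpha(x,d)-\WW(x,d)\WW(c,d)^{-1}\ZZ_\alpha(c,d).
\end{align*}
\item[(ii)] For $d<x<c^*(d)\le c<\infty$, the matrix $\A_d(x,c)$ has an infinite
entry.
\item[(iii)] If $\mu\ge0$ and $\phi\le1$, then $c^*(d)=\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
In the June 2018 version of \cite{CKLP}, the equation for the second scale
matrix has free term $\I$ rather than $\mathbf Z_0$. For $N\ge2$ this must be
corrected: with $\omega=0$ it gives $\mathbf B=\I-\A$, which in general has
negative off-diagonal entries. The two formulas agree after summing over the
final state, because $\mathbf Z_0\vec1=\vec1$.
\end{remark}

The next result shows that no killing has been left out. By a \emph{killing} we
mean any adapted, right-continuous, non-increasing process $M\ge0$ with $M_0=1$
such that $M_{s+t}=M_s\cdot M_t\circ\theta_s$ for all $s,t\ge0$, on a
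shift-invariant set of full measure. The matrices $\A_d(x,c)$ are defined as
before, and satisfy \eqref{eq:mult}.

\begin{theorem}[Characterization]\label{thm:char}
For a killing $M$ the following are equivalent.
\begin{itemize}
\item[(a)] $\A_d(x,c)$ is invertible whenever $d<x\le c$.
\item[(b)] $M$ is almost surely equal to the weight \eqref{eq:M} of an
admissible pair with $\mu\ge0$ and $\phi\le1$.
\end{itemize}
Both hold if $M$ is strictly positive, that is, if $-\log M$ is any finite
increasing additive functional. For
$M_t=\exp(-\int_0^t\omega_{J_s}(X_s)ds)$ with Borel $\omega_i:\R\to[0,\infty)$,
condition \textup{(a)} holds if and only if every $\omega_i$ is locally
integrable.
\end{theorem}

Any factorization of $\A_d(x,c)$ by invertible scale matrices implies (a).
Theorem \ref{thm:exit} therefore covers every killing for which such a
factorization exists.

\begin{theorem}[Resolvents]\label{thm:res}
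Let $(\mu,\phi)$ be admissible, $d<c<c^*(d)$ and $x\in[d,c]$. Then, on $[d,c]$,
\[
\int_0^\infty\E_x[M_t;X_t\in dy,\ t<\tau,J_t]\,dt
=\big(\WW(x,d)\WW(c,d)^{-1}\WW(c,y)-\WW(x,y)\big)\,dy .
\]
\end{theorem}

\begin{corollary}[One-sided exit problem]\label{cor:one}
Let $(\mu,\phi)$ be admissible, with $\mu\ge0$ and $\phi\le1$.
\begin{itemize}
\item[(i)] The limit $\HH(x)=\lim_{d\to-\infty}\WW(x,d)\WW(0,d)^{-1}$ exists and
is invertible for every $x\in\R$. For $x,y\le c$,
\begin{align*}
\E_x[M_{\tau_c^+};\tau_c^+<\infty,J_{\tau_c^+}]&=\HH(x)\HH(c)^{-1},\\
\int_0^\infty\E_x[M_t;X_t\in dy,\ t<\tau_c^+,J_t]\,dt
&=\big(\HH(x)\HH(c)^{-1}\WW(c,y)-\WW(x,y)\big)\,dy.
\end{align*}
\item[(ii)] The limit
$\mathbf C_{d,\alpha}=\lim_{c\to\infty}\WW(c,d)^{-1}\ZZ_\alpha(c,d)$ exists. For
$x\ge d$,
\[
\E_x\big[M_{\tau_d^-}e^{\alpha(X_{\tau_d^-}-d)};\tau_d^-<\infty,J_{\tau_d^-}\big]
=\ZZ_\alpha(x,d)-\WW(x,d)\mathbf C_{d,\alpha}.
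\]
\end{itemize}
\end{corollary}

\section{Exponential moments in the Omega ruin model}\label{sec:omega}

Let $(\mu,\phi)$ be admissible with $\mu\ge0$ and $\phi\le1$, and fix $d<c$.
Think of $X$ as a surplus. Bankruptcy occurs between claims according to $\mu$,
and at a claim or a change of regime with probability $1-\phi_s$. Let $T$ be the
minimum of $\tau$ and the bankruptcy time, so that
$\Prob_{x,i}(T>t)=\E_{x,i}[M_t;t<\tau]$. Let $\WW^{[q]}$ be the scale matrix of
the pair $(\mu(dy)-q\I\,dy,\phi)$, and put
\[
\rho=\inf\{q>0:\det\WW^{[q]}(c,d)=0\}.
\]
For a L\'evy process without bankruptcy, this is the decay parameter of Bertoin
\cite{B97}.

\begin{theorem}\label{thm:mom}
We have $\rho>0$, and the entire function $q\mapsto\det\WW^{[q]}(c,d)$ has no
zero in the disc $|q|<\rho$. For $q>0$, the moments $\E_{x,i}e^{qT}$ are finite
for all $(x,i)\in[d,c]\times E$ if and only if $q<\rho$. In that case
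\[
(\E_{x,i}e^{qT})_i=\vec1+q\int_d^c\big(\WW^{[q]}(x,d)\WW^{[q]}(c,d)^{-1}
\WW^{[q]}(c,y)-\WW^{[q]}(x,y)\big)\vec1\,dy .
\]
\end{theorem}

\begin{proof}
Use Proposition \ref{prop:disc} with $\mu^+=\mu$ and $\mu^-(dy)=\I\,dy$, so that
$M^z_t=e^{zt}M_t$. It gives $r(c)=\rho$, which proves the first assertion. For
$q<\rho$, insert the resolvent identity into
$\E e^{qT}=1+q\,\E\int_0^\tau e^{qt}M_t\,dt$. If $\rho<\infty$, the same formula
and the monotonicity of $M$ give $\E e^{\rho T}\ge\E[e^{\rho\tau}M_\tau]$. By
Proposition \ref{prop:disc}(iii), the right side is infinite for some starting
point.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Negative rates}

Let $X$ be a standard Brownian motion, $\phi\equiv1$ and $\mu(dy)=-q\,dy$ with
$q>0$. Then $\WW(x,0)=\sqrt{2/q}\,\sin(\sqrt{2q}\,x)$, so
$c^*(0)=\pi/\sqrt{2q}$. For most $c>c^*(0)$ we have $\WW(c,0)\ne0$, although the
expectation is infinite. Thus invertibility at the upper level alone does not
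suffice in Theorem \ref{thm:exit}(i).

\subsection{Level-dependent switching}

Let $U_{ij}=0$, and let $\mathbf Q(y)$ be a bounded Borel family of rate
matrices with $q_{ij}(y)=0$ whenever $q_{ij}=0$. Take $\phi_{ii}=1$,
$\phi_{ij}(y,0)=q_{ij}(y)/q_{ij}$ for $i\ne j$ with $q_{ij}>0$, and
$\mu_i(dy)=(q_{ii}-q_{ii}(y))dy$. Then $M$ is the likelihood ratio of the
process that switches at the rates $\mathbf Q(X_t)$. Equation \eqref{eq:W}
becomes
\[
\WW(x,d)=\W(x-d)+\int_d^x\W(x-y)\big(\mathbf Q-\mathbf Q(y)\big)\WW(y,d)\,dy .
\]
The entries of $\A_d(x,c)$ are the exit probabilities of that process. They are
finite, so Theorem \ref{thm:exit}(ii) forces $c^*(d)=\infty$. Hence they are
given by $\WW(x,d)\WW(c,d)^{-1}$ on every interval.

\subsection{States with non-increasing paths}\label{sec:down}

Jump weights also allow states in which the level can only go down, as in fluid
models. Suppose that $X^i$ is non-increasing exactly for $i\in E_-$, and that
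$E_+=E\setminus E_-$ is non-empty. Let $\omega_i\ge0$ be Borel. We assume local
integrability only for $i\in E_+$, and write $\boldsymbol\omega$ for the
diagonal matrix of these rates.

Deleting the time spent in $E_-$ produces a MAP $(\check X,\check J)$ on $E_+$
that satisfies our assumptions. Let $\check\W$ be its scale matrix and
$\check n_{ij}$ its jump intensities. With $\eta=\inf\{t:J_t\in E_+\}$, put for
$i,j\in E_+$
\[
m_{ij}(y,du)=\sum_{l\in E_-}\int n_{il}(dv)\,
\E_{y+v,l}\Big[1-e^{-\int_0^\eta\omega_{J_s}(X_s)ds};\,
X_\eta-y\in du,\ J_\eta=j\Big].
\]

\begin{proposition}
For $M_t=\exp(-\int_0^t\omega_{J_s}(X_s)ds)$, $d<c$ and $x\in[d,c]$, the
$E_+\times E_+$ block of $\A_d(x,c)$ equals $\WW(x,d)\WW(c,d)^{-1}$, where
\[
\WW(x,d)=\check\W(x-d)+\int_d^x\check\W(x-y)\Big(\boldsymbol\omega(y)\WW(y,d)
+\int\mathbf m(y,du)\WW(y+u,d)\Big)dy .
\]
\end{proposition}

\begin{proof}
The level does not increase during a sojourn in $E_-$. So the event
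$\{\tau_c^+<\tau_d^-\}$ and the state at $\tau_c^+$ are unchanged by the
deletion. Now condition on $(\check X,\check J)$ and use the marking theorem for
Poisson processes. The jumps of $(\check X,\check J)$ are marked independently
by the sojourns, if any, that produced them. A jump of size $u$ from $(y,i)$ to
state $j$ contributes the mean factor
$\phi_{ij}(y,u)=1-\frac{dm_{ij}(y,\cdot)}{d\check n_{ij}}(u)\in[0,1]$. Sojourns
that change neither level nor state are invisible, and contribute killing at
rate $m_{ii}(y,\{0\})$. Hence the conditional mean of the weight is \eqref{eq:M}
for $(\check X,\check J)$, with this $\phi$ and
$\mu_i(dy)=(\omega_i(y)+m_{ii}(y,\{0\}))dy$. The pair is admissible because
$\sum_jm_{ij}(y,\R)\le|q_{ii}|$. Theorem \ref{thm:exit}(i) and (iii) apply.
\end{proof}

\appendix
\section{Proofs of the lemmas}\label{app:lem}

\subsection{Proof of Lemma \ref{lem:green}}

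By the compensation formula, the mean number of jumps ending at $y$ is
$\E\int_0^\infty\sum_jn_{J_sj}(\{y-X_s\})\,ds$. This is zero, because the
$n_{ij}$ have countably many atoms and $X$ has an occupation density. This
proves (i).

For (ii) we follow the argument of \cite{I}. For $x,y\le c$ let
$\mathbf v(x,y)=(\E_{x,i}L^{y,j}_{\tau_c^+})_{i,j}$. If $x<y$, then
$\mathbf v(x,y)=e^{\Lam(y-x)}\LL(c-y)$. If $y\le x$, start at $y$ and split the
path at $\tau_x^+$. This gives
$\LL(c-y)=\LL(x-y)+e^{\Lam(x-y)}\mathbf v(x,y)$. In both cases \eqref{eq:WL}
yields
\begin{equation}\label{eq:v}
\mathbf v(x,y)=e^{\Lam(c-x)}\W(c-y)-\W(x-y).
\end{equation}
Apply the strong Markov property at $\tau_d^-$ to $\mathbf v(x,y)$ and to
$e^{\Lam(c-x)}$, and use \eqref{eq:up0}. We get
\[
(\E_{x,i}L^{y,j}_\tau)_{i,j}
=\uu(x,y)+\E_x[\W(X_\tau-y,J_\tau);\tau_d^-<\tau_c^+].
\]
For $y\in(d,c]$ the last term vanishes.

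For $y=d$ we have $\uu(x,d)=\mathbf 0$, and the last term is
$\Prob_x[X_\tau=d,\ \tau_d^-<\tau_c^+,J_\tau]\,\D$. On this event $X$ goes below
$d$ immediately after $\tau$. That is impossible in a state of bounded
variation, where the drift is positive. So the term vanishes.

A level $y<d$ can be visited during $[0,\tau]$ only by a jump at time $\tau$,
which (i) excludes. Levels $y>c$ are not visited. \qed

\subsection{Proof of Lemma \ref{lem:volt}}\label{app:volt}

The argument allows complex $\mu$ and $\phi$. Put
$\hat\mu(dy)=e^{\D\mu\{y\}}\tilde\mu(dy)$. For bounded Borel $f$ that are
c\`adl\`ag on $[d,c]$, define
\[
Vf(x)=\int_{(d,x]}\W(x-y)\Big(\hat\mu(dy)f(y-)+\int\mathbf k(y,du)f(y+u)\,dy\Big).
\]
By dominated convergence, $Vf$ is c\`adl\`ag, with jump
$(e^{\D\mu\{x\}}-\I)f(x-)$ at $x>d$. Likewise, a bounded solution of
\eqref{eq:volt} is c\`adl\`ag on $[d,c]$, with jump
$(\I-e^{-\D\mu\{x\}})f(x)$. So each of the equations \eqref{eq:volt} and
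$f=g+Vf$ implies \eqref{eq:jump}. Under \eqref{eq:jump} we have
$\tilde\mu(dy)f(y)=\hat\mu(dy)f(y-)$. The two equations are therefore
equivalent.

Now $\W$ is bounded on $[0,c-d]$, and $f(y)=f(y-)$ for all but countably many
$y\in(d,c]$. Together with \eqref{eq:adm}, this gives a finite measure $\gamma$
on $(d,c]$ such that
\[
|Vf(x)|\le\int_{(d,x]}\sup_{v<y}|f(v)|\,\gamma(dy).
\]
Since $\int_{(d,x]}\gamma((d,y))^n\gamma(dy)\le\gamma((d,x])^{n+1}/(n+1)$,
induction gives
\begin{equation}\label{eq:picard}
\|V^nf\|_\infty\le\|f\|_\infty\,\gamma((d,c])^n/n! .
\end{equation}
Hence $f=\sum_{n\ge0}V^ng$ is the unique solution. \qed

\section{Proofs of main results}\label{app:main}

\subsection{Proofs of Theorems \ref{thm:exit} and \ref{thm:res}}

Fix $d$. Write $\mu=\mu^+-\mu^-$ with any positive Radon measures $\mu^\pm$. For
$z\in\mathbb C$ put
\[
\mu^z=\mu^+-z\mu^-,\qquad \phi^z=\phi\wedge1+z(\phi-1)^+ .
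\]
A superscript $z$ marks the objects built from this pair. Thus $z=1$ is the pair
of interest. Two facts drive the proof.

First, $M_t^z$ is a power series in $z$ with nonnegative coefficients.

Second, $\WW^z(x,y)$ and $\ZZ^z_\alpha(x,d)$ are entire in $z$, and are locally
bounded in $(z,x,y)$ and $(z,x)$ respectively. Indeed, each term of the series
in Appendix \ref{app:volt} is entire. For $z$ in a compact set, one measure
$\gamma$ serves in \eqref{eq:picard}. The series also shows that $\WW^z$ is
jointly Borel in $(x,y)$.

We say that \emph{the identities hold at $(z,c)$} if $\WW^z(c,d)$ is invertible
and the formulas of Theorem \ref{thm:exit}(i) and Theorem \ref{thm:res} hold for
$M^z$, with absolutely convergent expectations.

\subsubsection{The backward equation}

For a pair $(\mu,\phi)$ put
\[
\Gamma_t=\sum_j\int L_t^{y,j}\tilde\mu_j(dy)+\sum_{s\le t}(1-\phi_s).
\]
The first term jumps only when $X$ visits an atom of $\mu_j$ in a state $j$ with
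$D_j>0$, and then by $1-e^{-D_j\mu_j\{X_s\}}$. By Lemma \ref{lem:green}(i), the
two terms have no common jumps. Hence, with $\Gamma^c$ the continuous part of
$\Gamma$,
\[
M_t=e^{-\Gamma^c_t}\prod_{0<v\le t}(1-\Delta\Gamma_v),
\]
where this product runs over all jumps of $\Gamma$. Let $M_{(s,t]}$ be the same
expression taken over $(s,t]$. Differentiating in $s$ gives the pathwise
identity
\begin{equation}\label{eq:back}
1-M_t=\int_{(0,t]}M_{(s,t]}\,d\Gamma_s .
\end{equation}
By Lemma \ref{lem:green} and the compensation formula, the total variation of
$\Gamma$ on $(0,\tau]$ has mean bounded in the starting point. For bounded Borel
$h$, the same tools give
\begin{equation}\label{eq:revuz}
\E_x\int_{(0,\tau]}h(X_s,J_s)\,d\Gamma_s=\int_{(d,c]}\uu(x,y)\,\K h(dy),
\qquad x\in[d,c].
\end{equation}

\begin{proposition}\label{prop:small}
The identities hold at $(z,c)$ for all $|z|\le r$ in each of the following
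cases: $c>d$ is fixed and $r>0$ is small enough; $r>0$ is fixed and $c-d>0$ is
small enough.
\end{proposition}

\begin{proof}
Let $\overline M$ be the weight of the pair
$(-r\mu^--r\I\,dy,\ 1+r(\phi-1)^+)$, and let $-\overline\Gamma$ be its process
$\Gamma$. Then $\overline\Gamma$ is increasing, and
\[
\overline M_\tau=\sum_{n\ge0}\int_{0<s_1<\dots<s_n\le\tau}
d\overline\Gamma_{s_1}\cdots d\overline\Gamma_{s_n}.
\]
The kernel $\uu$ is bounded, and it decreases as $c$ decreases. So in both cases
\eqref{eq:revuz} gives $\sup_{x,i}\E_{x,i}\overline\Gamma_\tau\le\frac12$. By the
Markov property, the $n$-th term above has mean at most $2^{-n}$. Thus
$\E_{x,i}\overline M_\tau\le2$; this is Khasminskii's argument \cite{Kh}. For
$|z|\le r$ and $s\le t\le\tau$ we have
\[
|M^z_{(s,t]}|\le\overline M_{(s,\tau]},\qquad
\int_s^\tau|M^z_{(s,t]}|\,dt\le\overline M_{(s,\tau]}/r .
\]
These bounds justify all interchanges below. We now drop the superscript $z$.

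Let $h(x)$, $x\le c$, be one of the following:
\begin{itemize}
\item[(1)] $\A_d(x,c)$;
\item[(2)] $\mathbf B_{d,\alpha}(x,c)$;
\item[(3)] $\E_x\int_0^\tau M_tf(X_t,J_t)\,dt$, with $f$ a bounded Borel matrix
function.
\end{itemize}
Then $h$ is bounded, and it is Borel by spatial homogeneity. Let $h_0$ be the
same quantity for $M\equiv1$. Insert \eqref{eq:back} into $h_0-h$. By the strong
Markov property, the optional projection of the resulting integrand is
$h(X_s,J_s)$ on $\{s\le\tau\}$. Hence \eqref{eq:revuz} gives
\[
h(x)=h_0(x)-\int_{(d,c]}\uu(x,y)\,\K h(dy),\qquad x\in[d,c].
\]
For $x<d$ we have $h=h_0$. Substitute the formula for $\uu$, and use
\eqref{eq:up0}, \eqref{eq:down0} or Lemma \ref{lem:green} for $h_0$. For some
constant matrix $\mathbf C$ we obtain
\[
h(x)=g(x)+\W(x-d)\mathbf C+\int_{(d,x]}\W(x-y)\,\K h(dy),\qquad x\le c .
\]
Here $g(x)$ is $\mathbf0$, $\mathbf Z_\alpha(x-d)$ or
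$-\int_d^c\W(x-y)f(y)\,dy$ in the three cases. By uniqueness in Lemma
\ref{lem:volt}, $h(x)$ equals, respectively,
\[
\WW(x,d)\mathbf C,\qquad \ZZ_\alpha(x,d)+\WW(x,d)\mathbf C,\qquad
\WW(x,d)\mathbf C-\int_d^c\WW(x,y)f(y)\,dy .
\]
In case (3) we also used Fubini's theorem, and the following remark. If $y>d$ is
not an atom of $\mu$, the integral over $(y,x]$ in the equation for
$\WW(\cdot,y)$ may be taken over $(d,x]$.

In case (1), $h(c)=\I$. So $\WW(c,d)$ is invertible, with inverse $\mathbf C$.
In cases (2) and (3), the condition $h(c)=\mathbf0$ now determines $\mathbf C$
and gives the stated formulas.
\end{proof}

\subsubsection{Continuation in the coupling constant}

For $c>d$ put
\[
r(c)=\inf\{|z|:\det\WW^z(c,d)=0\}.
\]
By Proposition \ref{prop:small}, $r(c)>0$, and $r(c)\to\infty$ as
$c\downarrow d$.

\begin{proposition}\label{prop:disc}
\textup{(i)} The identities hold at $(z,c)$ whenever $|z|<r(c)$.

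\textup{(ii)} The function $r:(d,\infty)\to(0,\infty]$ is continuous.

\textup{(iii)} Suppose that $r=r(c)<\infty$. Then $\det\WW^r(c,d)=0$. Moreover,
$\A^r_d(x,c)$ has an infinite entry for each $x\in(d,c)$ with $r(x)>r$, and in
particular for all $x>d$ close to $d$.
\end{proposition}

\begin{proof}
(i) In the resolvent identity it is enough to use nonnegative bounded test
functions. Then each entry of each left side is a power series in $z$ with
nonnegative coefficients. By Tonelli's theorem, it represents the expectation
for every $z\ge0$, finite or not. Near $z=0$ it agrees with the right side, by
Proposition \ref{prop:small}. The right side is holomorphic in $|z|<r(c)$. So
the series converges to it throughout this disc, and the expectations converge
absolutely there.

(ii) Let $c_n\to c$ strictly monotonically. By Lemma \ref{lem:volt},
$\det\WW^z(c_n,d)$ converges to $\det\WW^z(c,d)$ if $c_n\downarrow c$. If
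$c_n\uparrow c$, it converges to
$e^{-\operatorname{tr}(\D\mu^z\{c\})}\det\WW^z(c,d)$. By Vitali's theorem, the
convergence is locally uniform in $z$. Both limits have the same zeros, and
neither vanishes at $z=0$. Hurwitz's theorem gives $r(c_n)\to r(c)$.

(iii) Choose $z_0$ with $|z_0|=r$ and $\det\WW^{z_0}(c,d)=0$. Let $r(x)>r$, and
suppose that $\A_d^r(x,c)$ is finite. Its coefficients are nonnegative, so the
series $\A_d^z(x,c)$ converges uniformly on $|z|\le r$. By continuity, the
identity
\[
\A_d^z(x,c)\,\WW^z(c,d)=\WW^z(x,d)
\]
extends from the open disc to $z=z_0$. There the left side is singular, while
the right side is invertible because $r(x)>r$. This contradiction shows that
$\A_d^r(x,c)$ has an infinite entry.

Finally, suppose that $\WW^r(c,d)$ were invertible. Letting $z\uparrow r$ in (i)
and using monotone convergence would make $\A_d^r(x,c)$ finite, which we have
just excluded.
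\end{proof}

\subsubsection{Conclusion}

Take the Jordan decomposition of $\mu$, and let $c'=\inf\{c>d:r(c)\le1\}$. Then
$c'>d$. For $d<c<c'$ we have $r(c)>1$, so the identities hold at $(1,c)$. If
$c'<\infty$, then $r(c')=1$ by continuity, and $\det\WW(c',d)=0$ by Proposition
\ref{prop:disc}(iii). In either case $c'=c^*(d)$. This proves Theorem
\ref{thm:exit}(i) and Theorem \ref{thm:res}.

If $\mu\ge0$ and $\phi\le1$, nothing depends on $z$. Hence $r\equiv\infty$,
which proves Theorem \ref{thm:exit}(iii).

Now let $d<x<c'\le c<\infty$. By Proposition \ref{prop:disc}(iii), $\A_d(x,c')$
has an infinite entry. Entrywise,
\[
\A_d(c',c)\ge\A^0_d(c',c)=\WW^0(c',d)\WW^0(c,d)^{-1},
\]
where the superscript means $z=0$. The right side is invertible, so
$\A_d(c',c)$ has no zero row. By \eqref{eq:mult}, $\A_d(x,c)$ has an infinite
entry. This proves Theorem \ref{thm:exit}(ii). \qed

\subsection{Proof of Theorem \ref{thm:char}}

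Theorem \ref{thm:exit} shows that (b) implies (a). We prove that (b) holds if
either (a) holds or $M>0$.

The process $(X,J)$ is Feller and has an absolutely continuous resolvent. We use
two classical results about finite increasing additive functionals of such a
process.
\begin{itemize}
\item[(W)] If the functional is the sum of its jumps, and jumps only at
discontinuities of the process, then it equals
$\sum_{s\le t}f(X_{s-},J_{s-},X_s,J_s)$ for some Borel $f\ge0$. This is due to
Watanabe \cite{Wa}; see also \cite[\S73]{Sh}.
\item[(U)] Call the functional $C$ \emph{natural} if it has no discontinuity in
common with the process. Two natural functionals with the same finite potential
$\E_{x,i}\int_0^\infty e^{-t}dC_t$ are almost surely equal
\cite[Chapter IV, \S2]{BG}.
\end{itemize}

\medskip\noindent\emph{Step 1: a uniform chance of survival.}
We claim that, for all $d<c$,
\begin{equation}\label{eq:eps}
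\varepsilon:=\inf_{x\in[d,c],\,i\in E}\E_{x,i}M_\tau>0 .
\end{equation}
Since $M$ is non-increasing, $\E_{x,i}M_\tau$ is at least the $i$-th row sum of
$\A_{d-1}(x,c)$.

Assume (a). The absolute determinant of a substochastic matrix is at most the
product of its row sums. It is therefore at most each row sum, and at most $1$.
By \eqref{eq:mult},
\[
\E_{x,i}M_\tau\ge|\det\A_{d-1}(x,c)|\ge|\det\A_{d-1}(d,c)|>0 .
\]

Assume instead that $M>0$. Let $\zeta$ be the first jump time of $J$, and put
$a_i(x)=\E_{x,i}[M_{\tau_c^+};\tau_c^+<\tau_{d-1}^-\wedge\zeta]$. The strong
Markov property at $\tau_x^+$ gives $a_i(x)\ge a_i(d)$. Also $a_i(d)>0$, because
$X^i$ is not non-increasing. So \eqref{eq:eps} holds in this case too.

\medskip\noindent\emph{Step 2: the logarithm of $M$.}
Let $\sigma=\inf\{t:M_t\le\varepsilon/2\}$. By \eqref{eq:eps},
$\Prob_{x,i}(\sigma>\tau)\ge\varepsilon/2$ for $x\in[d,c]$. Define $\sigma_0=0$
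and $\sigma_{k+1}=\sigma_k+\sigma\circ\theta_{\sigma_k}$. Then
$\Prob_{x,i}(\sigma_k<\tau)\le(1-\varepsilon/2)^k$. On
$(\sigma_k,\sigma_{k+1}]\cap(0,\tau]$ put
\[
d\Gamma_t=-\frac{dM^{(k)}_t}{M^{(k)}_{t-}},\qquad
M^{(k)}_t=M_{t-\sigma_k}\circ\theta_{\sigma_k}.
\]
Each such interval contributes at most $2/\varepsilon$. Hence
\begin{equation}\label{eq:Gbound}
\E_{x,i}\Gamma_\tau\le4/\varepsilon^2,\qquad x\in[d,c].
\end{equation}
By multiplicativity, restarting $M$ at any time $s$ gives the same measure
$d\Gamma$ after $s$, as long as the denominator is positive. Thus $\Gamma$ does
not depend on $d$, $c$ or the subdivision. Letting $[d,c]\uparrow\R$, we obtain
a finite increasing additive functional with $\Delta\Gamma\le1$ and
\[
M_t=e^{-\Gamma_t^c}\prod_{0<v\le t}(1-\Delta\Gamma_v).
\]

For $K=(k,k+1]$ with $k\in\mathbb Z$, the functional
$\int\mathbf1_K(X_{s-})\,d\Gamma_s$ has bounded potential. To see this, split
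time into cycles, each running from an entrance into $(k-\frac12,k+\frac32)$ to
the next exit from $[k-1,k+2]$. The functional grows only during these cycles.
Each has a bounded mean contribution, by \eqref{eq:Gbound}. The mean discount
factor over a cycle is bounded away from $1$, so the sum converges uniformly.

We also need the potential density. The proof of \eqref{eq:v}, with discounting
and then $c\to\infty$, gives for all $x$ and $y$
\[
\uu^1(x,y):=\Big(\E_{x,i}\int_{(0,\infty)}e^{-t}dL^{y,j}_t\Big)_{i,j}
=e^{\Lam^1(y-x)}\LL^1-\W^{(1)}(x-y).
\]
As a function of $y$, this is locally bounded and continuous for $y\ne x$. Its
entries are strictly positive for $y>x$.

\medskip\noindent\emph{Step 3: the jump part.}
Write $\Gamma=\Gamma'+\Gamma''$, where $\Gamma'$ is the sum of the jumps of
$\Gamma$ at discontinuities of $(X,J)$. Then $\Gamma''$ is natural. By (W),
$\Gamma'_t=\sum_{s\le t}(1-\phi_s)$ for some Borel $\phi$, and we may take
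$0\le\phi\le1$. By the compensation formula, the potential of
$\int\mathbf1_K(X_{s-})\,d\Gamma'_s$ is
\[
\int_K\uu^1(x,y)\,\mathbf k(y,(-\infty,0])\,\vec1\,dy .
\]
It is finite by Step 2. Taking $x<k$ proves \eqref{eq:adm}.

\medskip\noindent\emph{Step 4: the natural part.}
For $N=1$ the conclusion of this step is close to the representation in
\cite{NP}. We use the standard Riesz argument. Let
$C=\int\mathbf1_K(X_{s-})\,d\Gamma''_s$, and let $p$ be its potential, viewed as
a bounded column vector function. Define vector measures $\nu_n$ by
\[
\nu_{n,j}(dy)=n\,\E_{y,j}\Big[\int_{(0,1/n]}e^{-t}dC_t\Big]\,dy .
\]
The Markov property gives $\int\uu^1(x,y)\,\nu_n(dy)\uparrow p(x)$. By the
positivity of $\uu^1$, the $\nu_n$ are bounded on compact sets, uniformly in
$n$. So a subsequence converges vaguely to a Radon measure $\nu$.

No mass is lost at infinity. Indeed, if $T_R$ is the exit time from $[-R,R]$,
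then
\[
\Big(\int_{|y|>R}\uu^1(x,y)\,\nu_n(dy)\Big)_i\le\|p\|_\infty\,\E_{x,i}e^{-T_R},
\]
and the right side tends to $0$ as $R\to\infty$. Hence
$p(x)=\int\uu^1(x,y)\,\nu(dy)$ whenever $x$ is not an atom of $\nu$.

The right side is the potential of $C'=\sum_j\int L^{y,j}\nu_j(dy)$, which is
natural by Lemma \ref{lem:green}(i). The two potentials are $1$-excessive and
agree almost everywhere. Since the resolvent is absolutely continuous, they
agree everywhere. By (U), $C=C'$. As $C$ does not grow while $X\notin[k,k+1]$,
the measure $\nu$ is carried by $[k,k+1]$. Summing over $k$ gives
\[
\Gamma''_t=\sum_j\int L_t^{y,j}\tilde\mu_j(dy)
\]
for some positive Radon measures $\tilde\mu_j$.

\medskip\noindent\emph{Step 5: the atoms.}
Suppose that $D_j\tilde\mu_j\{y\}\ge1$. Started below $y$, the functional $M$
then vanishes at $\tau_y^+$ on the event $\{J_{\tau_y^+}=j\}$. This event has
positive probability, which contradicts $M>0$. It also makes the $j$-th column
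of $\A_d(x,y)$ zero for $d<x<y$, which contradicts (a). So
$D_j\tilde\mu_j\{y\}<1$.

Define $\mu_j$ from $\tilde\mu_j$ by replacing each atom of mass $m$ by one of
mass $-D_j^{-1}\log(1-D_jm)$, whenever $D_j>0$. This measure is Radon, since a
compact set contains only finitely many atoms with $D_jm>\frac12$. The product
formula of Step 2 is now exactly \eqref{eq:M}. This proves (b).

\medskip\noindent\emph{Step 6: rates.}
Let $M_t=\exp(-\int_0^t\omega_{J_s}(X_s)ds)$. If the $\omega_i$ are locally
integrable, (a) follows from Theorem \ref{thm:exit}. Conversely, assume (a).
Step 1 did not use right-continuity, so \eqref{eq:eps} holds. Pathwise,
\[
\int_0^\tau\omega_{J_s}(X_s)\,e^{-\int_s^\tau\omega_{J_v}(X_v)dv}\,ds\le1 .
\]
Taking expectations gives
$\varepsilon\int_d^c\uu_{ii}(x,y)\,\omega_i(y)\,dy\le1$. Let $d<x<y<c$. From
$(x,i)$ the process reaches $(y,i)$ before $\tau$ with positive probability, and
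then collects local time there. So $\uu_{ii}(x,\cdot)$ is positive and
continuous on $(x,c)$. Since $d<x<c$ are arbitrary, $\omega_i$ is locally
integrable. \qed

\subsection{Proof of Corollary \ref{cor:one}}

(i) Let $\A(x,c)=\E_x[M_{\tau_c^+};\tau_c^+<\infty,J_{\tau_c^+}]$. By monotone
convergence, $\A_d(x,c)\uparrow\A(x,c)$ as $d\to-\infty$. Fix $d<x$. A path that
goes below $d$ and later reaches $c$ must pass through $x$ on the way up. Hence
\[
\A(x,c)=\A_d(x,c)+\mathbf G\,\A(x,c)
\]
for a substochastic matrix $\mathbf G$. Thus $(\I-\mathbf G)\A(x,c)=\A_d(x,c)$.
The right side is invertible by Theorem \ref{thm:exit}, so $\A(x,c)$ is
invertible.

The matrix $\WW(x,d)\WW(0,d)^{-1}$ equals $\A_d(x,0)$ for $d<x\le0$, and
$\A_d(0,x)^{-1}$ for $d<0<x$. It therefore converges to an invertible limit
$\HH(x)$. Letting $d\to-\infty$ in Theorems \ref{thm:exit}(i) and \ref{thm:res}
gives the two formulas, by monotone convergence.

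(ii) As $c\to\infty$, the matrix $\mathbf B_{d,\alpha}(x,c)$ increases to the
stated expectation, whose entries are at most $1$. For $x>d$, Theorem
\ref{thm:exit} gives
\[
\WW(c,d)^{-1}\ZZ_\alpha(c,d)
=\WW(x,d)^{-1}\big(\ZZ_\alpha(x,d)-\mathbf B_{d,\alpha}(x,c)\big).
\]
So the limit $\mathbf C_{d,\alpha}$ exists, and the formula follows from Theorem
\ref{thm:exit}(i). \qed

\end{document}
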